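\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{define}{Definition}[section]
\let\div\undefined
\DeclareMathOperator{\div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{A short proof of the existence of strong solutions\\
to double phase parabolic equations with variable growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arora and Shmarev on strong solutions of the Dirichlet problem for
\[
u_t-\div\left(|\nabla u|^{p(z)-2}\nabla u+a(z)|\nabla u|^{q(z)-2}\nabla u\right)
=f_0(z)+b(z)|u|^{\sigma(z)-2}u
\]
in $Q_T=\Omega\times(0,T)$. Here $\Omega\subset\mathbb R^N$ is a bounded $C^2$ domain, $p$, $q$ and $a\ge0$ are Lipschitz functions of $z=(x,t)$, and $\frac{2N}{N+2}<p\le q<p+\frac2{N+2}$ in $\overline Q_T$. We truncate the flux to linear growth and obtain the solution from a single sequence of Galerkin approximations. The a priori estimates are closed by the ordinary Sobolev and H\"older inequalities. Interpolation inequalities with variable exponents and Musielak--Sobolev spaces are not needed. The solution satisfies
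\[
u_t\in L^2(Q_T),\quad
|\nabla u|^2+|\nabla u|^{p}+a|\nabla u|^{q}\in L^\infty(0,T;L^1(\Omega)),\quad
|\nabla u|^{p+\frac4N}\in L^1(Q_T),
\]
and the last inclusion is stronger than in the original theorem. The proof covers the regularized flux at the same time.
\end{abstract}

\section{Introduction}

Fix $T\in(0,\infty)$ and a bounded domain $\Omega\subset\mathbb R^N$, $N\ge2$, with $\partial\Omega\in C^2$. Points of $Q_T=\Omega\times(0,T)$ are written $z=(x,t)$. The subject of this note is the problem
\begin{equation}\label{eq:main}
\begin{cases}
u_t-\div A(z,\nabla u)=F(z,u)&\text{in }Q_T,\\
u=0&\text{on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
with the flux and the source
\[
A(z,\xi)=\left((\epsilon^2+|\xi|^2)^{\frac{p(z)-2}2}+a(z)(\epsilon^2+|\xi|^2)^{\frac{q(z)-2}2}\right)\xi,
\qquad F(z,v)=f_0(z)+b(z)|v|^{\sigma(z)-2}v.
\]
It is understood that $A(z,0)=0$ and $F(z,0)=f_0(z)$. The parameter $\epsilon\in[0,1]$ is fixed. The value $\epsilon=0$ gives the double phase equation, and $\epsilon>0$ gives its regularized version.

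\subsection{Previous work}

Double phase energies go back to Zhikov \cite{Zh}, and their regularity theory was developed by Colombo and Mingione \cite{CM}. For parabolic problems with constant exponents, existence and interior higher integrability of the gradient were proved by B\"ogelein, Duzaar and Marcellini \cite{BDM1,BDM2} and by Singer \cite{Si}.

Arora and Shmarev \cite[Theorems 3.1, 3.2]{AS} proved that \eqref{eq:main} has a strong solution, with $u_t\in L^2(Q_T)$ and $|\nabla u|^{p(z)+r}\in L^1(Q_T)$, when $\partial\Omega\in C^{2+[N/2]}$ and
\begin{equation}\label{eq:old}
\frac{2N}{N+2}<p(z)\le q(z)\le p(z)+\frac r2,\qquad
0<r<r^*=\frac{4p^-}{p^-(N+2)+2N},\qquad p^-=\min_{\overline Q_T}p.
\end{equation}
Their proof rests on an interpolation inequality with variable exponents from \cite{AS0}. It also uses approximation by eigenfunctions in a Musielak--Sobolev space, and two successive passages to the limit.

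For $b\equiv0$, the same authors reached the range $r<\frac4{N+2}$ and $C^2$ domains in \cite{AS2}. There the interpolation inequality is derived by covering the domain with sets on which the exponents oscillate little, and $C^2$ domains require a further approximation by smooth ones. The papers \cite{AS3,AS4} admit rougher coefficients and free terms. They use interpolation inequalities of the same kind, together with the classical solvability of regularized problems. The works \cite{AS2,AS3,AS4} also treat unordered exponents and second-order regularity, which we do not discuss.

\subsection{Description of results}

We prove both theorems of \cite{AS} for $C^2$ domains and all $r<\frac4{N+2}$. From \cite{AS} we keep the Galerkin basis, the test functions $u$, $-\Delta u$, $u_t$, and Minty's monotonicity argument. Three changes shorten the proof.

\emph{1. The estimates close without a special interpolation inequality.} Let $e$ be the energy density of an approximate solution, increased by $1$, and put $I_\alpha=\int_{Q_T}e\max\{1,|\nabla u|\}^\alpha dz$. Testing with $u$ bounds $I_0$. Testing with $-\Delta u$ produces errors of size $I_r$, which we leave on the right-hand side. The Sobolev and H\"older inequalities then give
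\[
I_{4/N}\le CI_r^{1+\frac2N},\qquad
I_r\le I_0^{1-\frac{rN}4}I_{4/N}^{\frac{rN}4}\le CI_r^{\frac{r(N+2)}4}.
\]
This bounds $I_r$ and $I_{4/N}$ when $r<\frac4{N+2}$. The variable exponents enter only through the measure $e\,dz$, so no localization is needed. The gain of integrability is $\frac4N$, whereas \cite{AS2} gives every gain below $\frac4{N+2}$.

\emph{2. The flux is truncated to linear growth.} The approximate problems then live in $W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)$, and their energy is continuous on $W_0^{1,2}(\Omega)$. This removes the need for Musielak--Sobolev spaces and for higher regularity of the eigenfunctions. The truncation level and the Galerkin dimension tend to infinity together.

\emph{3. The nonlinear source is added at the end} by Schauder's theorem, so the estimates are derived only once.

The individual devices are known. The exponent $p+\frac4N$ comes from the parabolic Sobolev embedding \cite[Ch.~I]{DB}. Interpolating between it and the energy estimate is how interior bounds are obtained for constant exponents in \cite{BDM1,BDM2}. Approximation by operators of linear growth is used in \cite{MNR,BR}, and cut-offs of $|\nabla u|$ like ours appear in \cite{DFTW,He}. Our contribution is to combine them into a global argument for \eqref{eq:main}.

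\section{The function spaces}

\subsection{Variable Lebesgue and Sobolev spaces}

We refer to \cite{DHHR} for this material. The superscripts $-$ and $+$ denote the essential infimum and supremum. Let $q$ be Lipschitz on $\overline\Omega$, with $q^->\frac{2N}{N+2}$. The space $L^{q(\cdot)}(\Omega)$ consists of the measurable $v$ with $\int_\Omega|v|^{q(x)}dx<\infty$, and carries the Luxemburg norm $\|\cdot\|_{q(\cdot),\Omega}$. Convergence $v_j\to v$ in this norm is equivalent to $\int_\Omega|v_j-v|^{q(x)}dx\to0$, and
\[
\int_\Omega|vg|\,dx\le2\|v\|_{q(\cdot),\Omega}\|g\|_{q'(\cdot),\Omega},\qquad q'=\frac q{q-1}.
\]
Put
\[
\mathcal V_{q(\cdot)}(\Omega)=\{v\in L^2(\Omega)\cap W_0^{1,1}(\Omega):\ |\nabla v|\in L^{q(\cdot)}(\Omega)\},
\]
with the norm $\|v\|_{2,\Omega}+\|\nabla v\|_{q(\cdot),\Omega}$. Since $W_0^{1,q^-}(\Omega)\subset L^2(\Omega)$, this is the space $W_0^{1,q(\cdot)}(\Omega)$. We need one standard fact about it.

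\begin{pro}[{\cite[Th.~4.7, Prop.~4.10]{DNR}; see also \cite{DHHR}}]\label{pro:dense}
The set $C_c^\infty(\Omega)$ is dense in $\mathcal V_{q(\cdot)}(\Omega)$.
\end{pro}

For an exponent $q$ defined on $\overline Q_T$ we set
\[
\mathcal W_{q(\cdot)}(Q_T)=\{u\in L^2(Q_T):\ u(\cdot,t)\in\mathcal V_{q(\cdot,t)}(\Omega)\text{ for a.e. }t,\ |\nabla u|^{q(z)}\in L^1(Q_T)\}.
\]

\subsection{Eigenfunctions of the Laplacian}

Let $\{\phi_i\}$ be an orthonormal basis of $L^2(\Omega)$ with $\phi_i\in W_0^{1,2}(\Omega)$, $-\Delta\phi_i=\lambda_i\phi_i$ and $0<\lambda_i\nearrow\infty$. As $\partial\Omega\in C^2$, we have $\phi_i\in W^{2,2}(\Omega)$. Let $P_m$ be the orthogonal projection of $L^2(\Omega)$ onto $\mathcal P_m=\operatorname{span}\{\phi_1,\dots,\phi_m\}$. For $v\in W_0^{1,2}(\Omega)$ one has $\|\nabla v\|_{2,\Omega}^2=\sum_i\lambda_i(v,\phi_i)^2$. Hence $\|\nabla P_mv\|_{2,\Omega}\le\|\nabla v\|_{2,\Omega}$, $P_mv\to v$ in $W_0^{1,2}(\Omega)$, and
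\begin{equation}\label{eq:proj}
\|\nabla(v-P_mv)\|_{2,\Omega}\le\lambda_m^{-1/2}\|\Delta v\|_{2,\Omega}\qquad\text{for }v\in C_c^\infty(\Omega).
\end{equation}

\section{Assumptions and main results}

Our standing assumptions are
\begin{equation}\label{eq:assum}
\begin{gathered}
p,q,a\in W^{1,\infty}(Q_T),\qquad a\ge0,\\
\frac{2N}{N+2}<p(z)\le q(z)\le p(z)+\frac r2\quad\text{in }\overline Q_T\qquad
\text{for some }r\in\left(0,\frac4{N+2}\right).
\end{gathered}
\end{equation}
In particular, $p^->1$. We write
\[
\mathcal H(z,\tau)=\tau^{p(z)}+a(z)\tau^{q(z)},\qquad s(z)=\max\{2,p(z)\}.
\]
The notion of solution is that of \cite{AS}.

\begin{define}\label{def}
A \textbf{strong solution} of \eqref{eq:main} is a function $u$ with the following properties:
\begin{enumerate}
\item $u\in\mathcal W_{q(\cdot)}(Q_T)$, $u_t\in L^2(Q_T)$ and $|\nabla u|\in L^\infty(0,T;L^{s(\cdot)}(\Omega))$;
\item whenever $\psi\in\mathcal W_{q(\cdot)}(Q_T)$ and $\psi_t\in L^2(Q_T)$,
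\begin{equation}\label{eq:def}
\int_{Q_T}\left(u_t\psi+A(z,\nabla u)\cdot\nabla\psi\right)dz=\int_{Q_T}F(z,u)\psi\,dz;
\end{equation}
\item $\int_\Omega(u(x,t)-u_0(x))\phi\,dx\to0$ as $t\to0$, for each $\phi\in C_0^1(\Omega)$.
\end{enumerate}
\end{define}

\begin{thm}\label{th:1}
Suppose that \eqref{eq:assum} holds, $b\equiv0$, $f_0\in L^2(0,T;W_0^{1,2}(\Omega))$, and $u_0\in W_0^{1,2}(\Omega)$ satisfies
\[
K=\int_\Omega\left(|\nabla u_0|^2+\mathcal H((x,0),|\nabla u_0|)\right)dx<\infty.
\]
Then \eqref{eq:main} has exactly one strong solution, and
\begin{equation}\label{eq:est}
\|u_t\|_{2,Q_T}^2+\esssup_{(0,T)}\int_\Omega\left(|\nabla u|^2+\mathcal H(z,|\nabla u|)\right)dx
+\int_{Q_T}\mathcal H(z,|\nabla u|)|\nabla u|^{\frac4N}dz\le C.
\end{equation}
The constant depends only on $N$, $\Omega$, $T$, $r$, $p^-$ and on upper bounds for $K$, $\|f_0\|_{L^2(0,T;W_0^{1,2}(\Omega))}$ and the norms of $p,q,a$ in $W^{1,\infty}(Q_T)$. It does not depend on $\epsilon$.
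\end{thm}

\begin{thm}\label{th:2}
Keep the hypotheses of Theorem \ref{th:1}, except $b\equiv0$. Let $b$ and $\sigma\ge1$ be bounded and measurable.
\begin{itemize}
\item[\rm(i)] If $|\nabla b|,|\nabla\sigma|\in L^\infty(Q_T)$ and $2\le\sigma^-\le\sigma^+<1+\frac{p^-}2$, then \eqref{eq:main} has a strong solution satisfying \eqref{eq:est}. The constant now depends also on $\sigma^+$ and on the $L^\infty$ norms of $b$, $\nabla b$, $\nabla\sigma$.
\item[\rm(ii)] If $\sigma\equiv2$ or $b\le0$, there is at most one strong solution.
\end{itemize}
\end{thm}

These statements contain Theorems 3.1 and 3.2 of \cite{AS}. Indeed, $r^*<\frac4{N+2}$ in \eqref{eq:old}. Moreover, $\tau^{s}\le\tau^2+\tau^p$ and $\tau^{p+\delta}\le1+\tau^{p+4/N}$ for $0\le\delta\le\frac4N$. Hence \eqref{eq:est} bounds $\esssup_t\int_\Omega|\nabla u|^{s(z)}dx$ and $\int_{Q_T}|\nabla u|^{p(z)+\delta}dz$ for all such $\delta$, including $\delta=r$.

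Section \ref{sec:aux} introduces the truncated flux and proves two inequalities at a fixed time. The approximations are defined in Section \ref{sec:reg} and estimated in Section \ref{sec:est}. Section \ref{sec:ex} completes the proofs.

\medskip
\noindent\textbf{Notation.} The letter $C$ stands for constants with the dependence stated in the theorems. They never depend on the truncation level $k$ introduced below. The gradient $\nabla$ is taken in $x$, $D_i=\partial/\partial x_i$, and $|v_{xx}|^2=\sum_{i,j}(D_iD_jv)^2$.

\section{Auxiliary propositions}\label{sec:aux}

For $k\in\mathbb N$ and $\tau\ge0$ put
\[
w=\left(\max\{\epsilon,1/k\}^2+\min\{\tau,k\}^2\right)^{1/2},\qquad
\gamma(z,\tau)=w^{p(z)-2}+a(z)w^{q(z)-2}.
\]
The truncated flux is $A_k(z,\xi)=\gamma(z,|\xi|)\xi$. We also use
\[
e(z,\tau)=1+\gamma\tau^2,\qquad \Phi(z,\tau)=\int_0^\tau\gamma(z,y)\,y\,dy,\qquad M=\max\{1,\tau\}.
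\]
The dependence of $w,\gamma,e,\Phi$ on $k$ is not displayed. The symbols $\gamma_x$, $\gamma_t$, $\Phi_t$ denote derivatives at fixed $\tau$. Let $\nu=\min\{1,p^--1\}>0$.

\begin{Lem}\label{le:point}
For a.e. $z\in Q_T$ and all $\tau\ge0$ (with $\tau\ne k$ where $\partial_\tau$ occurs)
\begin{gather}
\nu\gamma\le\partial_\tau(\gamma\tau)\le C\gamma,\qquad \Phi\le\gamma\tau^2\le C\Phi,\label{eq:ell}\\
\mathcal H(z,\min\{\tau,k\})\le Ce,\qquad e\le C\left(1+\tau^2+\mathcal H(z,\tau)\right),\qquad
e\le3\gamma\tau^2\ \text{ if }\tau\ge1,\label{eq:comp}\\
\tau^2|\gamma_x|^2\le C\gamma\,eM^r,\qquad |\Phi_t|\le CeM^r.\label{eq:err}
\end{gather}
The inequalities that contain no derivatives hold for every $z\in\overline Q_T$.
\end{Lem}

\begin{proof}
We have $\tau\gamma_\tau=\theta\left((p-2)w^{p-2}+(q-2)aw^{q-2}\right)$, where $\theta=\tau w_\tau/w\in[0,1]$. This gives the first part of \eqref{eq:ell}. Consequently $\gamma\tau\le\partial_\tau(\gamma\tau^2)\le C\gamma\tau$, and integration gives the second part. Differentiating in $z$ and using $w^{q-2}\le\gamma w^{q-p}$, we find
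\[
|\gamma_x|+|\gamma_t|\le C\gamma\ell,\qquad \ell=|\ln w|+w^{q-p}.
\]

If $\tau\le1$, then $\tau\le w\le\sqrt2$, and
\begin{equation}\label{eq:small}
\gamma\tau(1+\ell)^2\le Cw^{p^--1}(1+|\ln w|)^2\le C.
\end{equation}
In particular $1\le e\le C$, and \eqref{eq:comp}, \eqref{eq:err} follow in this range.

If $\tau\ge1$, then $1\le\min\{\tau,k\}\le w\le\sqrt2\,\tau$. Thus
\[
2\gamma\tau^2\ge\gamma w^2\ge\mathcal H(z,\min\{\tau,k\})\ge1,\qquad
\gamma\le C(1+\tau^{p-2}+a\tau^{q-2}),
\]
which proves \eqref{eq:comp}. The gap condition gives $\ell\le C\tau^{r/2}$. Hence $\tau^2|\gamma_x|^2\le C\gamma^2\tau^2M^r$, and, with \eqref{eq:small} on $(0,1)$, $|\Phi_t|\le C+CM^{r/2}\Phi$. This proves \eqref{eq:err}.
\end{proof}

By \eqref{eq:ell}, $A_k(z,\cdot)$ is the gradient of the convex function $\Phi(z,|\cdot|)$, so it is monotone. Since $1/k\le w\le\sqrt2\,k$, it is also globally Lipschitz, with a constant $L_k$ independent of $z$. As $k\to\infty$, $A_k\to A$ pointwise, and $A_k$ stays bounded on bounded sets of $\xi$. In particular, $A(z,\cdot)$ is monotone.

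The next identity is classical, see \cite[Th.~3.1.1.1]{Gr}, and is also used in \cite{AS4}. We include its proof. Let $\mathbf n$ be the outer unit normal, extended to a field in $C^1(\overline\Omega)^N$. Let $\kappa\in C(\partial\Omega)$ be its tangential divergence.

\begin{Lem}\label{le:green}
If the traces of $U,V\in W^{1,2}(\Omega)^N$ are parallel to $\mathbf n$, then
\[
\int_\Omega\Big(\div U\div V-\sum_{i,j}D_iU_j\,D_jV_i\Big)dx=\int_{\partial\Omega}\kappa\,U\cdot V\,dS.
\]
\end{Lem}

\begin{proof}
Each of the fields has the form $h\mathbf n+U_0$, with $h\in W^{1,2}(\Omega)$ and $U_0\in W_0^{1,2}(\Omega)^N$. Approximating $h$ and $U_0$, we may assume $U,V\in C^1(\overline\Omega)^N$. For arbitrary smooth fields the integrand on the left is the divergence of $V\div U-(V\cdot\nabla)U$. So for smooth fields, and by approximation for $C^1$ fields, the left-hand side equals
\[
\int_{\partial\Omega}\left(V\div U-(V\cdot\nabla)U\right)\cdot\mathbf n\,dS.
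\]
Since $V=(V\cdot\mathbf n)\mathbf n$ on $\partial\Omega$, this integrand is $V\cdot\mathbf n$ times the tangential divergence of $U$. Since $U=(U\cdot\mathbf n)\mathbf n$ on $\partial\Omega$, that divergence is $\kappa\,U\cdot\mathbf n$.
\end{proof}

\begin{Lem}\label{le:key}
Let $v\in W^{2,2}(\Omega)\cap W_0^{1,2}(\Omega)$, and evaluate $\gamma,e,M$ at $\tau=|\nabla v|$. For a.e. $t\in(0,T)$
\begin{align}
\frac\nu2\int_\Omega\gamma|v_{xx}|^2dx&\le\int_\Omega\div A_k(z,\nabla v)\,\Delta v\,dx+C\int_\Omega eM^rdx,\label{eq:coer}\\
\int_\Omega eM^{\frac4N}dx&\le C\left(\int_\Omega M^2dx\right)^{\frac2N}\int_\Omega\left(\gamma|v_{xx}|^2+eM^r\right)dx.\label{eq:sob}
\end{align}
\end{Lem}

\begin{proof}
For fixed $k$ the functions $\gamma$, $\gamma_x$, $(1+\tau)\gamma_\tau$ are bounded, and $\tau\in W^{1,2}(\Omega)\subset L^{2+4/N}(\Omega)$. Therefore $V=\gamma\nabla v\in W^{1,2}(\Omega)^N$, $e\in W^{1,1}(\Omega)$, and all the integrals are finite. In the chain rule, $\gamma_\tau\nabla\tau$ is read as zero on $\{\tau=k\}$, where $\nabla\tau=0$ a.e. Put
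\[
X=\sqrt\gamma\,|v_{xx}|,\qquad Y=\sqrt{eM^r}.
\]
We have $|\nabla\tau|\le|v_{xx}|$ and $\sqrt\gamma\,\tau\le\sqrt e\le Y$, while \eqref{eq:err} reads $\tau|\gamma_x|\le C\sqrt\gamma\,Y$. Together with \eqref{eq:ell} this gives
\begin{equation}\label{eq:grade}
|\nabla e|\le C\gamma\tau|\nabla\tau|+\tau^2|\gamma_x|\le C\sqrt e\,(X+Y).
\end{equation}

\textbf{Step 1:} proof of \eqref{eq:coer}. Since $\sum_iD_iv\,D_iD_jv=\tau D_j\tau$ and $\tau\gamma_\tau\ge-(1-\nu)\gamma$,
\[
\sum_{i,j}D_iD_jv\,D_jV_i=\gamma|v_{xx}|^2+\tau\gamma_\tau|\nabla\tau|^2+\tau\gamma_x\cdot\nabla\tau\ge\nu X^2-CXY.
\]
As $v=0$ on $\partial\Omega$, the traces of $U=\nabla v$ and $V$ are parallel to $\mathbf n$, so Lemma \ref{le:green} applies. By the trace inequality in $W^{1,1}(\Omega)$ and \eqref{eq:grade}, the boundary term is at most
\[
C\int_{\partial\Omega}e\,dS\le C\int_\Omega(e+|\nabla e|)\,dx\le C\int_\Omega(XY+Y^2)\,dx
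\]
in absolute value. Thus $\int_\Omega\div V\,\Delta v\,dx\ge\int_\Omega(\nu X^2-CXY-CY^2)\,dx$, and Young's inequality yields \eqref{eq:coer}.

\textbf{Step 2:} proof of \eqref{eq:sob}. Let $G=\sqrt e\,M^{2/N}$. On $\{\tau\le1\}$ we have $\nabla M=0$ a.e., and on $\{\tau>1\}$ we have $e\le3\gamma M^2$. Hence $\sqrt e\,|\nabla M|/M\le\sqrt3\,X$. With \eqref{eq:grade} we get
\[
G+|\nabla G|\le CM^{2/N}(X+Y).
\]
The embedding $W^{1,\frac{2N}{N+2}}(\Omega)\subset L^2(\Omega)$ holds for all $N\ge2$. By H\"older's inequality with $\frac{N+2}{2N}=\frac1N+\frac12$,
\[
\|G\|_{2,\Omega}\le C\|M^{2/N}(X+Y)\|_{\frac{2N}{N+2},\Omega}\le C\|M^{2/N}\|_{N,\Omega}\|X+Y\|_{2,\Omega}.
\]
Squaring gives \eqref{eq:sob}.
\end{proof}

\section{Regularized problem}\label{sec:reg}

In this section and the next, the hypotheses of Theorem \ref{th:1} are in force. Because $A_k$ is Lipschitz in $\xi$, the functional
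\[
E_k(v)=\int_\Omega e((x,0),|\nabla v|)\,dx=\int_\Omega\left(1+A_k((x,0),\nabla v)\cdot\nabla v\right)dx
\]
is continuous on $W_0^{1,2}(\Omega)$. By \eqref{eq:comp}, $E_k(u_0)\le C(1+K)$. We can therefore fix $m=m(k)\ge k$ so large that
\begin{equation}\label{eq:m}
E_k(P_mu_0)\le E_k(u_0)+1\le C,\qquad L_k\lambda_m^{-1/2}\le\frac1k.
\end{equation}
The Galerkin approximation $u_k:[0,T]\to\mathcal P_m$ is defined by $u_k(0)=P_mu_0$ and
\begin{equation}\label{eq:gal}
\int_\Omega\left(\partial_tu_k\,\phi+A_k(z,\nabla u_k)\cdot\nabla\phi\right)dx=\int_\Omega f_0\phi\,dx
\qquad\text{for all }\phi\in\mathcal P_m\text{ and a.e. }t.
\end{equation}
This is a system of ordinary differential equations with a globally Lipschitz nonlinearity and a forcing term in $L^2(0,T)$. It has a unique solution $u_k\in W^{1,2}(0,T;\mathcal P_m)$ on the whole interval.

\section{A priori estimates}\label{sec:est}

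From now on $\gamma,e,\Phi,M$ are evaluated at $\tau=|\nabla u_k|$. Set
\[
I_\alpha=\int_{Q_T}eM^\alpha\,dz,\qquad0\le\alpha\le\frac4N.
\]
These integrals are finite because $u_k\in C([0,T];W^{2,2}(\Omega))$. Also $I_\alpha\ge|Q_T|$.

\begin{Lem}\label{le:high}
The approximations satisfy
\[
\sup_{(0,T)}\|\nabla u_k\|_{2,\Omega}^2+I_r+I_{4/N}\le C.
\]
\end{Lem}

\begin{proof}
The choice $\phi=u_k$ in \eqref{eq:gal} gives
\[
\frac12\frac d{dt}\|u_k\|_{2,\Omega}^2+\int_\Omega(e-1)\,dx\le\frac12\|f_0\|_{2,\Omega}^2+\frac12\|u_k\|_{2,\Omega}^2,
\]
so $I_0\le C$ by Gr\"onwall's lemma.

Next take $\phi=-\Delta u_k\in\mathcal P_m$. Integrate by parts, using that $\partial_tu_k$, $\Delta u_k$ and $f_0$ vanish on $\partial\Omega$, and apply \eqref{eq:coer}:
\[
\frac12\frac d{dt}\|\nabla u_k\|_{2,\Omega}^2+\frac\nu2\int_\Omega\gamma|(u_k)_{xx}|^2dx
\le C\int_\Omega eM^rdx+\frac12\|\nabla f_0\|_{2,\Omega}^2+\frac12\|\nabla u_k\|_{2,\Omega}^2.
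\]
Since $M^2\le1+|\nabla u_k|^2$, Gr\"onwall's lemma yields
\begin{equation}\label{eq:second}
\sup_{(0,T)}\int_\Omega M^2dx+\int_{Q_T}\gamma|(u_k)_{xx}|^2dz\le C(1+I_r)\le CI_r.
\end{equation}
Integrating \eqref{eq:sob} in $t$ and inserting \eqref{eq:second}, we obtain
\begin{equation}\label{eq:gain}
I_{4/N}\le CI_r^{1+\frac2N}.
\end{equation}
H\"older's inequality for the measure $e\,dz$ now gives
\[
I_r\le I_0^{1-\frac{rN}4}I_{4/N}^{\frac{rN}4}\le CI_r^{\frac{r(N+2)}4}.
\]
The last exponent is less than $1$ and $I_r$ is finite, so $I_r\le C$. The other two bounds follow from \eqref{eq:second} and \eqref{eq:gain}.
\end{proof}

\begin{Lem}\label{le:time}
The approximations satisfy
\[
\|\partial_tu_k\|_{2,Q_T}^2+\sup_{(0,T)}\int_\Omega e\,dx\le C.
\]
\end{Lem}

\begin{proof}
Take $\phi=\partial_tu_k$ in \eqref{eq:gal}. By the chain rule and \eqref{eq:err},
\[
\frac12\|\partial_tu_k\|_{2,\Omega}^2+\frac d{dt}\int_\Omega\Phi\,dx
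\le\frac12\|f_0\|_{2,\Omega}^2+\int_\Omega\Phi_t\,dx
\le\frac12\|f_0\|_{2,\Omega}^2+C\int_\Omega eM^rdx.
\]
Integrate in $t$. The integral of the right-hand side is bounded by Lemma \ref{le:high}. By \eqref{eq:ell}, $\Phi\le e\le1+C\Phi$, and the initial value of $\int_\Omega e\,dx$ is bounded by \eqref{eq:m}.
\end{proof}

\section{Existence and uniqueness of strong solutions}\label{sec:ex}

\subsection{The case $b\equiv0$. Proof of Theorem \ref{th:1}}

\textbf{Step 1:} the limit and its estimates. By Lemmas \ref{le:high} and \ref{le:time}, a subsequence of $\{u_k\}$ converges to a function $u$ weakly in $W^{1,2}(Q_T)$, weakly-$*$ in $L^\infty(0,T;W_0^{1,2}(\Omega))$, and strongly in $L^2(Q_T)$. The bounds on $\|\partial_tu_k\|_{2,Q_T}$ and $\sup_t\|\nabla u_k\|_{2,\Omega}$ pass to $u$. Moreover $u\in C([0,T];L^2(\Omega))$, and $u(0)=u_0$ because the trace at $t=0$ is weakly continuous.

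Let $\xi_k=\nabla u_k$ where $|\nabla u_k|\le k$, and $\xi_k=0$ elsewhere. Then
\[
\|\xi_k-\nabla u_k\|_{1,Q_T}\le\frac1k\|\nabla u_k\|_{2,Q_T}^2\to0,
\]
so $\xi_k\rightharpoonup\nabla u$ in $L^1(Q_T)^N$. By \eqref{eq:comp}, $\mathcal H(z,|\xi_k|)\le Ce$. Integrals of nonnegative convex integrands are weakly lower semicontinuous in $L^1$. Hence the two lemmas give
\[
\int_{Q_T}\mathcal H(z,|\nabla u|)|\nabla u|^{\frac4N}dz\le C,\qquad
\int_J\int_\Omega\mathcal H(z,|\nabla u|)\,dx\,dt\le C|J|
\]
for every interval $J\subset(0,T)$. This proves \eqref{eq:est}. Since $q\le p+\frac4N$, we also have $u\in\mathcal W_{q(\cdot)}(Q_T)$. Thus $u$ has properties 1 and 3 of Definition \ref{def}.

\medskip
\textbf{Step 2:} the equation. Let $v\in C_c^\infty(\Omega)$ and $v_k=P_{m(k)}v$. By \eqref{eq:proj} and \eqref{eq:m},
\[
\|A_k(z,\nabla v_k)-A_k(z,\nabla v)\|_{2,\Omega}\le\frac1k\|\Delta v\|_{2,\Omega}\qquad\text{for all }t.
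\]
Also $A_k(z,\nabla v)\to A(z,\nabla v)$ pointwise and boundedly. Therefore $A_k(z,\nabla v_k)\to A(z,\nabla v)$ in $L^2(Q_T)^N$. Take $\phi=v_k-u_k$ in \eqref{eq:gal}. Since $A_k$ is monotone, for every interval $J\subset(0,T)$
\[
\int_J\int_\Omega\left((\partial_tu_k-f_0)(v_k-u_k)+A_k(z,\nabla v_k)\cdot\nabla(v_k-u_k)\right)dx\,dt\ge0.
\]
In each product one factor converges strongly in $L^2$ and the other weakly. We pass to the limit, and since $J$ is arbitrary,
\begin{equation}\label{eq:minty}
\int_\Omega\left((u_t-f_0)(v-u)+A(z,\nabla v)\cdot\nabla(v-u)\right)dx\ge0\qquad\text{for a.e. }t.
\end{equation}

Choose a countable subset of $C_c^\infty(\Omega)$ that is dense in the $C^1$ norm. For $t$ outside one null set, \eqref{eq:minty} holds for all $v$ in this subset, $u(t)\in\mathcal V_{q(\cdot,t)}(\Omega)$, and $(u_t-f_0)(t)\in L^2(\Omega)$. Fix such a $t$. Since $|A(z,\xi)|\le C(1+|\xi|^{q(z)-1})$, Vitali's theorem shows that $v\mapsto A(z,\nabla v)$ is continuous from $\mathcal V_{q(\cdot,t)}(\Omega)$ to $L^{q'(\cdot,t)}(\Omega)^N$. By Proposition \ref{pro:dense}, \eqref{eq:minty} extends to all $v\in\mathcal V_{q(\cdot,t)}(\Omega)$. Put $v=u(t)\pm h\zeta$, divide by $h>0$ and let $h\to0$. The result is
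\[
\int_\Omega\left((u_t-f_0)\zeta+A(z,\nabla u)\cdot\nabla\zeta\right)dx=0\qquad\text{for all }\zeta\in\mathcal V_{q(\cdot,t)}(\Omega).
\]
Taking $\zeta=\psi(\cdot,t)$ and integrating in $t$, we obtain \eqref{eq:def}.

\medskip
\textbf{Step 3:} uniqueness. Let $u$, $\tilde u$ be strong solutions with the initial datum $u_0$ and right-hand sides $F$, $\tilde F$. Both belong to $W^{1,2}(0,T;L^2(\Omega))$, so property 3 means that $u(0)=\tilde u(0)=u_0$. Test both equations with $\eta(t)(u-\tilde u)$, where $0\le\eta\in C_c^1(0,T)$, and subtract. By the monotonicity of $A$,
\begin{equation}\label{eq:stab}
\frac12\frac d{dt}\|u-\tilde u\|_{2,\Omega}^2\le\int_\Omega(F-\tilde F)(u-\tilde u)\,dx\qquad\text{for a.e. }t.
\end{equation}
If $F=\tilde F=f_0$, then $u=\tilde u$. \qed

\subsection{The case $b\not\equiv0$. Proof of Theorem \ref{th:2}}

(i) Fix $\mu$ with $2(\sigma^+-1)<\mu<p^-$; note that $\mu>2$. Write $g(z,v)=b|v|^{\sigma-2}v$. For $v\in C_c^\infty(\Omega)$ and a.e. $t$, the function $g(z,v(x))$ is Lipschitz in $x$ and has compact support. Since $1\le\sigma-1\le\sigma^+-1<\frac\mu2$,
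\[
|g(z,v)|+|\nabla(g(z,v))|\le C|v|^{\sigma-1}\left(1+\bigl|\ln|v|\bigr|\right)+C|v|^{\sigma-2}|\nabla v|
\le C(1+|v|+|\nabla v|)^{\frac\mu2}.
\]
By Poincar\'e's inequality, $\|g(z,v)\|_{W_0^{1,2}(\Omega)}^2\le C(1+\|\nabla v\|_{\mu,\Omega}^\mu)$. The map $v\mapsto g(z,v)$ is continuous from $L^\mu$ to $L^2$, both on $\Omega$ and on $Q_T$. By density and weak compactness, the last bound therefore holds for all $v\in W_0^{1,\mu}(\Omega)$.

For $R>0$ consider the closed, bounded, convex subset of $L^2(Q_T)$
\[
\mathcal B=\left\{v\in L^{p^-}(0,T;W_0^{1,p^-}(\Omega)):\ \int_{Q_T}|\nabla v|^{p^-}dz\le R\right\}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:F}
\|F(z,v)\|_{L^2(0,T;W_0^{1,2}(\Omega))}^2\le C\left(1+R^{\mu/p^-}\right)\qquad\text{for }v\in\mathcal B.
\end{equation}
So Theorem \ref{th:1} provides a unique strong solution $u=Sv$ with the initial datum $u_0$ and the free term $F(z,v)$. Since $p>2$, we have $A(z,\xi)\cdot\xi\ge|\xi|^{p^-}-1$. Testing with $\eta(t)u$ and using Gr\"onwall's lemma, we find
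\[
\int_{Q_T}|\nabla u|^{p^-}dz\le C\left(1+\|F(z,v)\|_{2,Q_T}^2\right)\le C\left(1+R^{\mu/p^-}\right),
\]
with $C$ independent of $R$. As $\mu<p^-$, we can fix $R$, depending only on the data, so that $S(\mathcal B)\subset\mathcal B$.

By \eqref{eq:F} and \eqref{eq:est}, $S(\mathcal B)$ is bounded in $W^{1,2}(Q_T)$, hence precompact in $L^2(Q_T)$. Suppose that $v_j\in\mathcal B$ and $v_j\to v$ in $L^2(Q_T)$. The sequence is bounded in $L^{p^-}(Q_T)$, so it converges in $L^\mu(Q_T)$, and $F(z,v_j)\to F(z,v)$ in $L^2(Q_T)$. By \eqref{eq:stab}, $Sv_j\to Sv$ in $L^2(Q_T)$. Schauder's theorem now gives a fixed point $u=Su$. It is a strong solution of \eqref{eq:main}, and it satisfies \eqref{eq:est} by Theorem \ref{th:1} and \eqref{eq:F}.

\medskip
(ii) In both cases $(F(z,u)-F(z,\tilde u))(u-\tilde u)\le\|b\|_{\infty,Q_T}(u-\tilde u)^2$. Uniqueness follows from \eqref{eq:stab} and Gr\"onwall's lemma. \qed

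\end{document}
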